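\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\void}{\mathsf{void}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\isProp}{\mathsf{isProp}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Chain}{\mathsf{Chain}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\Nv}{\mathsf{Nv}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Tot}{\mathsf{Tot}}
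\newcommand{\supp}{\mathsf{supp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Canonicity for Univalence with Exact Equality and Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Voevodsky's Homotopy Type System, with univalence as a bare axiom, has the canonicity property: every closed natural number is judgmentally equal to a numeral. For intensional two-level type theory we prove the same up to propositional equality. Both results survive the addition of countable or dependent choice, as does homotopy canonicity for ordinary univalent type theory. The proof uses Artin gluing along a simplicial nerve whose simplices are built from the contractible types of the theory.
\end{abstract}

\maketitle

\section{Introduction}

It takes one line to add an axiom to a type theory, and it can take a decade to learn what the axiom computes. A theory has \emph{canonicity} when each closed natural number is judgmentally equal to a numeral. An axiom usually spoils this property, because an eliminator applied to it has no rule to fire. What may survive is \emph{homotopy canonicity}: each closed natural number is identified with a numeral by some closed proof. This still says that a number defined in the theory is a number we can find, and it fails in the presence of excluded middle. It is therefore a fair test of whether an axiom is constructive.

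\subsection{Three principles and their computational content}

\subsubsection{Univalence}

Voevodsky conjectured that Martin-L\"of type theory with the univalence axiom has homotopy canonicity~\cite{Voe10}. Shulman proved a $1$-truncated case~\cite{Shu15}, Kapulkin and Sattler announced the general case~\cite{KS19}, and Bocquet gave a constructive proof~\cite{Boc23}. Cubical type theories instead replace the axiom by operations with computation rules, and obtain canonicity outright~\cite{CCHM18,Hub19}. Omitting their rules for filling leaves homotopy canonicity~\cite{CHS22}.

\subsubsection{Exact equality}

Many objects of homotopy theory, beginning with semisimplicial types, involve infinitely many coherences. To express them, Voevodsky's Homotopy Type System (HTS) adds a second, \emph{exact} equality that satisfies reflection~\cite{Voe13}. Two-level type theory is its intensional counterpart~\cite{ACK16,ACKS23}. The basic form of two-level type theory is conservative over its univalent part. The form that defines semisimplicial types uniformly also lets the natural numbers eliminate into statements about exact equality, and the conservativity argument of~\cite{ACKS23} does not cover it.

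Both theories keep univalence as an axiom. Angiuli, Favonia, and Harper obtained a two-level theory with canonicity by replacing the axiom with cubical operations~\cite{AFH18}. To our knowledge, it has remained open whether the axiomatic theories have canonicity in any form.

\subsubsection{Choice}

Constructive analysis in the style of Bishop uses countable and dependent choice throughout~\cite{Bis67}. Once existence is expressed by propositional truncation, these principles are further axioms~\cite{CMR17}. Constructive models of univalence with dependent choice have recently appeared~\cite{Sat25,CHS26}. A model assigns a value to a closed term, however, without supplying a proof in the theory that the term has that value.

For intuitionistic higher-order arithmetic and set theory, existence properties in the presence of dependent choice are known~\cite{FS83,Rat08}. We know of no such theorem for univalent type theory.

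\subsubsection{Our contribution: canonicity}

We settle both questions. Section~\ref{sec:theories} fixes three theories: univalent type theory UTT, two-level type theory 2LTT, and HTS. We write $\doteq$ for exact equality and $\equiv$ for judgmental equality.

\begin{thm}[Canonicity]\label{thm:main}
Let $\T$ be UTT, 2LTT, or HTS, optionally extended by countable choice or by dependent choice. For each closed term $t:\nat$ of $\T$ there is a unique numeral $\bar n$ such that $\Id(t,\bar n)$ has a closed term in $\T$. In 2LTT and its extensions, $t\doteq\bar n$ has a closed term. In HTS and its extensions, $t\equiv\bar n$.
\end{thm}

Thus HTS has canonicity in the strict sense, although neither univalence nor choice is given any computation rule. The case of UTT without choice is essentially the theorem of Kapulkin--Sattler and Bocquet, and there only our proof is new. We also prove the numerical existence property for all of these theories, and the full existence property for those without choice.

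\subsection{Metatheory}

\subsubsection{Gluing along a nerve}

Sterling, Angiuli, and Gratzer prove canonicity for their language XTT by Artin gluing along a \emph{cubical nerve}, an idea they attribute to Awodey~\cite{SAG22}. The nerve of a context records its points in every context made of interval variables. It preserves finite limits and takes values in a category with a homotopy theory, so it can see strict equations and paths at once. We use their plan in a setting with no interval.

The earlier proofs of Voevodsky's conjecture also glue, along functors built from iterated identity types. Two obstacles arise in extending them. First, the additional types of a two-level theory have no identity types, yet the functor must be defined on them and must preserve equalizers. Second, a computable premise of countable choice provides witnesses one numeral at a time, and no closed term need assemble them.

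\subsubsection{Our contribution: a nerve without an interval}

We manufacture simplices out of contractible types, by adjoining a variable for every filler that we want. Maps out of these simplices form a left exact nerve, and the main lemma shows that it sends fibrant types to Kan fibrations. This removes the first obstacle. For the second, we add witnesses for inhabited types and take an ultrapower of the nerve, in which countably many compatible witnesses can always be assembled.

The nerve is a cosimplicial resolution in the sense of Dwyer and Kan~\cite{DK80}, taken among pro-objects as in the work of Barnea and Schlank~\cite{BS16}. The gluing of the basic connectives is standard~\cite{KHS19}, and our treatment of univalence follows Shulman~\cite{Shu15}. We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

\section{Three univalent type theories}\label{sec:theories}

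\subsection{The common core}

Every type has a level $i\in\omega$, and levels are cumulative. Some types are \emph{fibrant}; this is a property of types, stable under substitution. We abbreviate:
\begin{gather*}
\isContr(A):=\textstyle\sum_{a:A}\prod_{b:A}\Id(a,b),\qquad \isProp(A):=A\to\isContr(A),\\
\Equiv(A,B):=\textstyle\sum_{f:A\to B}\prod_{b:B}\isContr\bigl(\sum_{a:A}\Id(fa,b)\bigr).
\end{gather*}
All three theories have the following structure.
\begin{enumerate}
\item Types $\Pi$, $\Sigma$, and $1$, with judgmental $\beta$- and $\eta$-rules. They preserve levels and fibrancy.
\item Fibrant types $\void$, $\bool$, and $\nat$ of level $0$. Their dependent eliminators apply to \emph{every} motive and have judgmental $\beta$-rules.
\item For fibrant $A$, fibrant identity types $\Id(a,b)$ of the same level. Based path induction applies to fibrant motives and has a judgmental $\beta$-rule.
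\item Fibrant universes $U_i$ of level $i+1$, whose terms correspond bijectively, through $\El$, to the fibrant types of level $i$.
\item Univalence, as constants $\mathsf{ua}_i:\prod_{A:U_i}\isContr\bigl(\sum_{B:U_i}\Equiv(A,B)\bigr)$.
\item For fibrant $A$, a fibrant type $\|A\|$ of the same level, with a map $|{-}|:A\to\|A\|$ and a term of $\isProp\|A\|$. Its dependent eliminator applies to families of fibrant propositions and has a judgmental $\beta$-rule.
\end{enumerate}
The theory UTT consists of these rules, with every type fibrant.

\subsection{Exact equality}

The theory 2LTT allows non-fibrant types and adds the following.
\begin{enumerate}
\setcounter{enumi}{6}
\item For every $A$, types $a\doteq b$ of the same level, with reflexivity and an eliminator for all motives that has a judgmental $\beta$-rule. Uniqueness of proofs and function extensionality for $\doteq$ are axioms.
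\item Universes $V_i$ of level $i+1$, whose terms correspond bijectively to all types of level $i$.
\item Optionally, \emph{repleteness}: a type that is isomorphic up to $\doteq$ to a fibrant type is fibrant.
\end{enumerate}
The theory HTS adds reflection: a term of $a\doteq b$ yields $a\equiv b$. We call 2LTT and HTS the \emph{two-level} theories. Published presentations differ in detail, and our theorems concern the ones just given.

The next lemma says that paths in $\nat$ are rigid, much as in the Bishop sets of XTT. It is the reason that HTS has canonicity in the strict sense.

\begin{lem}\label{lem:rigid}
In the two-level theories, $\Id(m,n)\to m\doteq n$ has a term for $m,n:\nat$, and likewise for $m,n:\bool$.
\end{lem}

\begin{proof}
Define $\mathsf{Code}(m,n):U_0$ by double recursion as usual, with values $1$ and $\void$. Path induction gives $\Id(m,n)\to\mathsf{Code}(m,n)$. Double induction with a non-fibrant motive gives $\mathsf{Code}(m,n)\to m\doteq n$.
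\end{proof}

\subsection{Choice}

Define $\cons(x,f)(0):\equiv x$ and $\cons(x,f)(\suc\,n):\equiv f(n)$. For $R:X\to X\to U_i$, put
\[
\Chain(x):=\textstyle\sum_{f:\nat\to X}\prod_{n:\nat}R\bigl(\cons(x,f)(n),f(n)\bigr).
\]
Countable and dependent choice are the following constants, at every level:
\begin{align*}
\mathsf{cc}_i&:\textstyle\prod_{A:\nat\to U_i}\bigl(\prod_n\|A\,n\|\bigr)\to\bigl\|\prod_nA\,n\bigr\|,\\
\mathsf{dc}_i&:\textstyle\prod_{X:U_i}\prod_{R:X\to X\to U_i}\bigl(\prod_x\|\sum_yR(x,y)\|\bigr)\to\prod_x\|\Chain(x)\|.
\end{align*}
The types involved need not be sets. Our proofs also apply to the axioms restricted to sets, since the extra hypotheses are merely carried along in the context.

\subsection{Models}

A model is a category with families carrying the structure of the theory, and morphisms preserve this structure strictly. The syntax is the initial model, which we also write $\T$. It is countable, and it is \emph{contextual}: every context is a finite list of types.

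\begin{lem}[Witnesses]\label{lem:henkin}
There is a countable contextual model $\M$ of $\T$ with two properties.
\begin{enumerate}
\item If $A$ is a closed fibrant type of $\M$ and $\|A\|$ has a closed term, then so does $A$.
\item If a closed fibrant type $A$ of $\T$ has a closed term in $\M$, then $\|A\|$ has a closed term in $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose contexts $\Theta_0=1$ and $\Theta_{k+1}=\Theta_k.A_k$ of $\T$, where $A_k$ is fibrant and $\|A_k\|$ has a term over $\Theta_k$. By countability, we can arrange that every such type over any $\Theta_j$ occurs, weakened, as some $A_k$. Let $\M$ be the colimit of the models of telescopes over $\Theta_k$, along weakening.

A closed type or term of $\M$ comes from some $\Theta_k$, which gives (1). For (2), we have a term of $\|A\|$ over some $\Theta_k$. Eliminating $\|A_{k-1}\|,\dots,\|A_0\|$ in turn removes the variables.
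\end{proof}

\section{Simplicial preliminaries}

We use the extensional internal language of simplicial sets, writing $\equiv$ for its strict equality and $\Omega$ for the subobject classifier. The Hofmann--Streicher universes $\Set_0\subset\Set_1\subset\cdots$ classify maps with $\kappa_i$-small fibers~\cite{HS97}. The object $\Set_i$ is classified by $\Set_{i+1}$. Each universe is closed under the usual operations, and the inclusions preserve these operations strictly.

\begin{fact}[The simplicial model~\cite{KL21,Str14,Cis14}]\label{fact:model}
There is a subobject $\Kan_i\subset\Set_i$ through which a family factors exactly when its projection is a Kan fibration. It is a Kan complex and is univalent. Kan families are closed under $\Pi$, $\Sigma$, $1$, coproducts, and the path types $\Path(x,y)$ formed from $\Delta^1$. Path types satisfy function extensionality. They satisfy based path induction for Kan motives, with a strict computation rule. A Kan family is contractible exactly when its projection is a trivial fibration.
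\end{fact}

We choose path induction once, for the generic motive over $\bigcup_i\Kan_i$. It is then independent of levels and stable under substitution.

\begin{lem}\label{lem:simplicial}\leavevmode
\begin{enumerate}
\item A Kan family of propositions has a section if its fiber over each vertex is nonempty.
\item For a Kan family $X$, the image $\supp(X)$ of its projection is a Kan family, and is a propositional truncation of $X$.
\item For any family $X$, the family $X^+:=\sum_{\varphi:\Omega}(\varphi\to X)$ of partial elements is Kan and contractible.
\item There is an operation extending each partial element of a contractible Kan type to a total element.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the fibers are contractible, so the projection is a trivial fibration. In (2) the image is a union of connected components, and its universal property follows from (1). For (3), a partial map classifier has the right lifting property against monomorphisms. For (4), solve the generic such problem, which asks to lift a monomorphism against a trivial fibration.
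\end{proof}

The use of partial elements in this way is familiar from cubical models~\cite{GS17}.

\begin{fact}[Ultrapowers~\cite{CK90}]\label{fact:ultra}
Fix a nonprincipal ultrafilter on $\omega$, and write $X^*$ for the ultrapower of a set $X$. This functor preserves finite limits, surjections, and the empty set. It is also countably saturated: given functions $e_k:X\to Y_k$ and elements $y_k\in Y_k^*$ for $k\in\omega$, if every finite set of the equations $e_k^*(x)=y_k$ has a solution in $X^*$, then all of them have a common solution.
\end{fact}

Applied degreewise, the ultrapower preserves discrete simplicial sets. It preserves Kan fibrations and trivial fibrations as well, since each lifting condition says that a map between finite limits is surjective.

\section{The simplicial nerve}

Fix one of our theories and a countable contextual model $\M$. By the $\eta$-rules, each context is isomorphic to a closed type, and we pass between the two silently.

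\subsection{The category of contexts}

For UTT and HTS, let $\C$ be the category of contexts of $\M$. For 2LTT, we follow Hofmann~\cite{Hof95} and identify two substitutions $\sigma,\tau:\Delta\to\Gamma$ when $\sigma\doteq\tau$ has a term over $\Delta$. This relation is a congruence, and we let $\C$ be the quotient.

\begin{lem}\label{lem:limits}
The category $\C$ has a terminal object, and $\Delta.A[\sigma]$ is the pullback of $\Gamma.A\to\Gamma$ along $\sigma$. In the two-level theories, $\Gamma.(a\doteq b)\to\Gamma$ is the equalizer of the sections $a,b:\Gamma\to\Gamma.A$.
\end{lem}

\begin{proof}
Only 2LTT needs an argument. Given $\delta$ and $(\gamma,a)$ with $\sigma\delta\doteq\gamma$, transporting $a$ gives a map into $\Delta.A[\sigma]$. By uniqueness of proofs, $(\gamma,a)\doteq(\gamma,a')$ implies $a\doteq a'$. After transport along an equation between first components, this shows that the map is unique. The same implication, with uniqueness of proofs again, gives the equalizer.
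\end{proof}

A \emph{fibration} is a projection $\Gamma.A\to\Gamma$ with $A$ fibrant. It is \emph{acyclic} if $\isContr(A)$ has a term over $\Gamma$. A \emph{ball} is a closed fibrant type $K$ with a closed term of $\isContr(K)$. An acyclic fibration over a ball has a ball as its domain.

\begin{defi}\label{def:nerve}
A \emph{nerve} for $\M$ is a functor $\Nv$ from $\C$ to $\kappa_0$-small simplicial sets with the following properties.
\begin{enumerate}
\item[(N1)] It preserves the finite limits that exist in $\C$.
\item[(N2)] It sends fibrations to Kan fibrations, and acyclic fibrations to trivial fibrations.
\item[(N3)] In the two-level theories, $\Nv(\nat)$ and $\Nv(\bool)$ are discrete.
\item[(N4)] If $A$ is closed and $\Nv(A)$ has a vertex, then $A$ has a closed term.
\end{enumerate}
\end{defi}

\subsection{Simplices from contractible types}

A \emph{probe} is a cosimplicial object $D$ of $\C$ such that $D^0$ is terminal and each $D^m$ is a ball. It determines a simplicial set $\C(D^\bullet,\Gamma)$ for each $\Gamma$. A \emph{problem} for $D$ consists of an acyclic fibration $p:\Gamma.A\to\Gamma$, a number $n\geq1$, and a commutative square from $\partial\Delta^n\hookrightarrow\Delta^n$ to $\C(D^\bullet,p)$.

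\begin{con}[Attaching a cell]\label{con:cell}
The square of a problem consists of a map $\gamma:D^n\to\Gamma$ and maps $b_\alpha:D^m\to\Gamma.A$, one for each non-surjective $\alpha:[m]\to[n]$, such that
\[
p\,b_\alpha=\gamma\,D(\alpha),\qquad b_{\alpha\theta}=b_\alpha\,D(\theta).
\]
Let $E^m$ be $D^m$ extended by one variable of type $A[\gamma D(s)]$ for each surjection $s:[m]\to[n]$. This is a ball, and $E^0=D^0$ because $n\geq1$. By Lemma~\ref{lem:limits}, a map $X\to E^m$ is a map $x:X\to D^m$ together with maps $a_s:X\to\Gamma.A$ satisfying $p\,a_s=\gamma D(s)x$. For non-surjective $\alpha$, put $a_\alpha:=b_\alpha x$.

For $\theta:[m]\to[l]$, define $E(\theta):E^m\to E^l$ by
\[
(x,a)\longmapsto(D(\theta)x,\,a'),\qquad a'_s:=a_{s\theta}\quad\text{for surjective }s:[l]\to[n].
\]
The equation $a'_\alpha=a_{\alpha\theta}$ then holds for non-surjective $\alpha$ too, since both sides are $b_{\alpha\theta}x$. Hence $E$ is functorial. It is a probe with a projection $E\to D$. The map $a_{\mathrm{id}}:E^n\to\Gamma.A$ solves the problem restricted along this projection.
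\end{con}

\begin{con}[The nerve]\label{con:nerve}
Each probe has countably many problems. Starting from the constant probe $D_0=1$, we can therefore iterate Construction~\ref{con:cell} to obtain a tower $D_0\leftarrow D_1\leftarrow\cdots$ in which every problem for every $D_j$ is solved at some later stage. Define
\[
\Nv(\Gamma):=\operatorname{colim}_j\ \C(D_j^\bullet,\Gamma).
\]
\end{con}

\begin{lem}\label{lem:basic}
The functor $\Nv$ preserves finite limits, and $\Nv(\Gamma)_0=\C(1,\Gamma)$. It sends acyclic fibrations to trivial fibrations. Every simplex $\Delta^n\to\Nv(\Gamma)$ factors through $\Nv(u)$ for some ball $K$ and some $u:K\to\Gamma$.
\end{lem}

\begin{proof}
In each degree, $\Nv$ is a filtered colimit of representable functors, and each $D_j^0$ is terminal. This gives the first sentence. A lifting problem against $\partial\Delta^n\hookrightarrow\Delta^n$ involves finite simplicial sets, so it comes from a finite stage. For $n\geq1$ it is solved at a later stage, and for $n=0$ the center of contraction solves it. Finally, a simplex represented by $u:D_j^n\to\Gamma$ is the image under $\Nv(u)$ of the simplex represented by the identity of $D_j^n$.
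\end{proof}

\subsection{The Kan condition}

We have attached fillers only in contractible types. We now show that horn fillers in all fibrant types follow.

\begin{defi}
A simplicial set $L$ is \emph{round} if every map $L\to\Nv(B)$, with $B$ closed and fibrant, factors through $\Nv(u)$ for some ball $K$ and some $u:K\to B$. An inclusion of simplicial sets is \emph{good} if it has the left lifting property against $\Nv(p)$ for every fibration $p$.
\end{defi}

The next two proofs use the mapping path factorization of Gambino and Garner~\cite{GG08}.

\begin{lem}\label{lem:good}
If $L\subset\Delta^n$ is round, then its inclusion is good.
\end{lem}

\begin{proof}
Consider a lifting problem against $\Nv(\Gamma.A)\to\Nv(\Gamma)$. The map $\Delta^n\to\Nv(\Gamma)$ factors through a ball $K$, and $\Nv$ preserves pullbacks. We may thus assume that $\Gamma=K$.

Now $K.A$ is a closed fibrant type. Hence $L\to\Nv(K.A)$ is $\Nv(u)\circ\ell$ for a ball $K'$, a map $\ell:L\to\Nv(K')$, and a substitution $u=(u_1,u_2):K'\to K.A$. Put
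\[
K'':=\textstyle\sum_{k:K}\sum_{k':K'}\Id(u_1k',k).
\]
The projection $K''\to K$ is an acyclic fibration, since $K$ and $K'$ are contractible. Define $i:K'\to K''$ and $v:K''\to K.A$ by
\[
i(k'):=(u_1k',k',\refl),\qquad v(k,k',q):=(k,\ q_*(u_2k')).
\]
Then $v$ lies over $K$, and $vi=u$ by the judgmental $\beta$-rule for transport. By Lemma~\ref{lem:basic}, $\Nv(K'')\to\Nv(K)$ is a trivial fibration. So $\Nv(i)\circ\ell$ extends to a map $\Delta^n\to\Nv(K'')$ over $\Nv(K)$. Its composite with $\Nv(v)$ is the required lift.
\end{proof}

\begin{lem}\label{lem:round}
If $L$ is round and $L\subset L'$ is good, then $L'$ is round.
\end{lem}

\begin{proof}
Given $L'\to\Nv(B)$, factor its restriction to $L$ through $u:K\to B$ with $K$ a ball. The type $K':=\sum_{b:B}\sum_{k:K}\Id(uk,b)$ is a ball. Its projection to $B$ is a fibration, and $u$ factors through this projection. Since $L\subset L'$ is good, the resulting map $L\to\Nv(K')$ extends to $L'$ over $\Nv(B)$.
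\end{proof}

\begin{thm}\label{thm:nerve}
The functor $\Nv$ of Construction~\ref{con:nerve} is a nerve. So is its ultrapower $\Nv^*$.
\end{thm}

\begin{proof}
We show by induction on $n$ that each horn inclusion $\Lambda^n_k\subset\Delta^n$ is good. The horn is the cone, with apex $k$, on the boundary of the opposite face. It is therefore obtained from the vertex $k$ by attaching simplices along horns of dimension less than $n$. Good inclusions are closed under pushout and composition, so $\{k\}\subset\Lambda^n_k$ is good. A vertex is round by Lemma~\ref{lem:basic}, so the horn is round by Lemma~\ref{lem:round}. Lemma~\ref{lem:good} completes the induction. With Lemma~\ref{lem:basic}, this proves (N1), (N2), and (N4).

For (N3), let $K$ be a ball with center $k_0$, and let $t:K\to\nat$. We have a term of $\Id(t\,k_0,t\,k)$ over $k:K$, hence one of $t\,k_0\doteq t\,k$ by Lemma~\ref{lem:rigid}. Thus $t$ is constant in $\C$, and every simplex of $\Nv(\nat)$ is a degeneracy of a vertex. The same holds for $\bool$.

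All four conditions pass to the ultrapower by Fact~\ref{fact:ultra}.
\end{proof}

\section{Computability structures}

In this section, $\Nv$ is an arbitrary nerve for $\M$. We glue along it to obtain a model $\G$ of the theory without its choice axioms.

\subsection{The gluing construction}

We first make the nerve act on types and terms, using Voevodsky's method of universes~\cite{KL21}. For UTT, read $U_i$ for $V_i$.

\begin{con}[Types as families]
Each projection $V_i.\El\to V_i$ is a pullback of the next one. Apply $\Nv$ and take the colimit over $i$, obtaining a map $\mathbf{Tm}\to\mathbf{Ty}$. Filtered colimits commute with pullbacks, so this map restricts to each $\Nv(V_i.\El)\to\Nv(V_i)$. Choose a family $\mathbf{Ty}\to\Set_0$ that classifies it.

The code of a type $A$ over $\Gamma$ gives a map $\Nv(\Gamma)\to\mathbf{Ty}$, and hence a family $\Nv A$ over $\Nv(\Gamma)$. Its total space is isomorphic to $\Nv(\Gamma.A)$, and each term of $A$ gives a section. Both assignments commute strictly with substitution.
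\end{con}

\begin{nota}
A term with free variables now acts on elements of these families. We write this action with the syntax of the term, as in $f\,a$, $\refl$, or $\suc\,t$. Judgmental equations become strict equations between elements.
\end{nota}

\begin{defi}[Computability structures]
A context of $\G$ is a context $\Gamma$ of $\M$ with a simplicial set $\Gamma^\bullet$ over $\Nv(\Gamma)$, small for some $\kappa_i$. A substitution is a substitution of $\M$ with a map lying over its nerve. A type of level $i$ is such a type $A$ of $\M$ with a family
\[
A^\bullet:\textstyle\prod_{\gamma:\Gamma^\bullet}\bigl(\Nv A(\gamma)\to\Set_i\bigr).
\]
It is \emph{fibrant} if $A$ is fibrant and $A^\bullet$ takes values in $\Kan_i$. For UTT we keep only the fibrant types. A term is a term $a$ of $\M$ with a witness $a^\bullet:\prod_\gamma A^\bullet(\gamma)(a(\gamma))$. The extended context is $\Gamma.A$ with the total space of
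\[
\Tot(A):=\textstyle\sum_{a:\Nv A}A^\bullet(a).
\]
\end{defi}

This is a category with families, with a strict projection to $\M$. From now on we suppress $\gamma$. Every clause below is an expression of the internal language, and so commutes with substitution. Its $\M$-component is always the corresponding operation of $\M$.

\subsection{Glued type structure}

\begin{con}[Products and sums]
Put $1^\bullet:=1$ and
\begin{align*}
(\Pi AB)^\bullet(f)&:=\textstyle\prod_{(a,x):\Tot(A)}B^\bullet(a,x)(f\,a),\\
(\Sigma AB)^\bullet(w)&:=\textstyle\sum_{x:A^\bullet(\pi_1w)}B^\bullet(\pi_1w,x)(\pi_2w).
\end{align*}
Abstraction, application, pairing, and projection are inherited from the internal language, along with their $\beta$- and $\eta$-rules. If $A$ and $B$ are fibrant, then $\Nv A$ is Kan by (N2), so both families are Kan.
\end{con}

\begin{con}[Identity types]
Let $A$ be fibrant, and let $(a,x):\Tot(A)$. The type
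\[
S_a:=\textstyle\sum_{b:\Nv A}\sum_{p:\Nv\Id(a,b)}A^\bullet(b)
\]
is Kan. For $(b,y):\Tot(A)$, define
\[
\Id^\bullet_{x,y}(p):=\Path_{S_a}\bigl((a,\refl,x),\ (b,p,y)\bigr),
\]
and let $\refl^\bullet$ be the constant path. Given a fibrant motive $M$ and a method $d$, we need an element of $M^\bullet(b,y,p,\rho)(\mathsf{J}(d,b,p))$ for each $(b,p,y):S_a$ and $\rho:\Id^\bullet_{x,y}(p)$. This is a Kan family. At the constant path it contains $d^\bullet$, because $\mathsf{J}(d,a,\refl)\equiv d$. Path induction extends $d^\bullet$, with the required strict equation.
\end{con}

\begin{lem}\label{lem:contr}
Let $A$ be a fibrant type of $\G$, and let $a:\Nv A$.
\begin{enumerate}
\item For $x,y:A^\bullet(a)$, we have $\Id^\bullet_{x,y}(\refl)\simeq\Path(x,y)$.
\item For $c:\Nv\,\isContr(A)$, the type $\Nv A$ is contractible, and $\isContr(A)^\bullet(c)$ is equivalent to the statement that $A^\bullet(a)$ is contractible.
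\end{enumerate}
\end{lem}

\begin{proof}
The type $\sum_b\Id(a,b)$ is contractible in $\M$. By (N2), so is the base $\sum_b\Nv\Id(a,b)$ of $S_a$. The inclusion of the fiber $A^\bullet(a)\to S_a$ is therefore an equivalence, which gives (1).

For (2), the type $A$ is acyclic in the context extended by $c$, so $\Nv A$ is contractible by (N2). Write $c=(a_0,h)$. Then $S_{a_0}\to\Tot(A)$ is an equivalence, as is every fiber inclusion $A^\bullet(b)\to\Tot(A)$. Hence
\begin{align*}
\isContr(A)^\bullet(c)&=\textstyle\sum_{x:A^\bullet(a_0)}\prod_{(b,y):\Tot(A)}\Id^\bullet_{x,y}(h\,b)\\
&\simeq\textstyle\sum_{w:\Tot(A)}\prod_{w':\Tot(A)}\Path(w,w').
\end{align*}
The last type says that $\Tot(A)$ is contractible, and $\Tot(A)\simeq A^\bullet(a)$.
\end{proof}

\begin{con}[Natural numbers and booleans]\label{con:nat}
Define Kan families over $\Nv(\nat)$ by
\[
P_0(t):=\Path(0,t),\qquad P_{n+1}(t):=\textstyle\sum_{t'}P_n(t')\times\Path(\suc\,t',t),
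\]
and put $\nat^\bullet(t):=\sum_{n\in\omega}P_n(t)$. The constructors are $0^\bullet:=(0,\refl)$ and $\suc^\bullet(t,(n,w)):=(n+1,(t,w,\refl))$, where $\refl$ is the constant path.

The eliminator is defined by recursion on $n$. When the last path is constant, it applies the witness for the appropriate method, and path induction extends this definition to all paths. The $\beta$-rules hold strictly. In the two-level theories the motive need not be Kan. There $\Nv(\nat)$ is discrete by (N3), so its paths are strict equations and no path induction is needed.

Likewise, put $\bool^\bullet(t):=\Path(\mathsf{tt},t)+\Path(\mathsf{ff},t)$ and $\void^\bullet(t):=\emptyset$.
\end{con}

\begin{lem}\label{lem:numerals}
The simplicial set $\Tot(\nat)$ is a disjoint union of contractible components, indexed by $n\in\omega$. The $n$th contains the vertex $(\bar n,\bar n^\bullet)$. Consequently, any choice of values at these vertices extends to a section of a given Kan family over $\Tot(\nat)$.
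\end{lem}

\begin{proof}
By induction, $\sum_tP_n(t)$ is an iterated based path space, hence contractible. So $\omega\to\Tot(\nat)$ is a monomorphism and a weak equivalence, and it lifts against Kan fibrations.
\end{proof}

\begin{con}[Truncation]\label{con:trunc}
For fibrant $A$, define
\[
\|A\|^\bullet(t):=\supp(\Tot A)\times\Bigl(\textstyle\sum_{(a,x):\Tot(A)}(|a|\equiv t)\Bigr)^+.
\]
By Lemma~\ref{lem:simplicial}, this is a Kan family of propositions, equivalent to $\supp(\Tot A)$. The second factor serves only to make the $\beta$-rule strict. The witness $|a,x|^\bullet$ for the constructor uses the total element $(a,x)$. The witness for $\isProp\|A\|$ comes from Lemma~\ref{lem:contr}(2), since an inhabited proposition is contractible.

For the eliminator, let $Q$ be a fibrant family over $\|A\|$ with a computable proof that it consists of propositions, and let $f:\prod_aQ|a|$ be computable. We claim that $Q^\bullet(t,z)(\mathsf{ind}\,t)$ is contractible for each $(t,z):\Tot\|A\|$. The claim is a proposition, so we may assume an element $(a,x):\Tot(A)$. Then $\Tot\|A\|$ is contractible by Lemma~\ref{lem:contr}(2), so it suffices to treat $(t,z)=(|a|,|a,x|^\bullet)$. There $f^\bullet(a,x)$ inhabits the type in question. The computable proof of $\isProp$ and Lemma~\ref{lem:contr}(2) show that it is contractible.

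Wherever the partial element in $z$ is defined, with value $(a,x)$, we have $t\equiv|a|$ and $z\equiv|a,x|^\bullet$. So $f^\bullet(a,x)$ is a partial element of this contractible type. Its extension by Lemma~\ref{lem:simplicial}(4) is the witness for $\mathsf{ind}\,t$, and the $\beta$-rule holds strictly.
\end{con}

\subsection{Universes and univalence}

\begin{con}[Universes]
Put
\[
U_i^\bullet(u):=(\Nv\El(u)\to\Kan_i),\qquad V_i^\bullet(u):=(\Nv\El(u)\to\Set_i).
\]
The first is a Kan family, by (N2) and Fact~\ref{fact:model}. Unfolding definitions, a glued term of $V_i$ is exactly a glued type of level $i$. A glued term of $U_i$ is exactly a fibrant one.
\end{con}

\begin{lem}
The constant $\mathsf{ua}_i$ has a witness.
\end{lem}

\begin{proof}
Fix $(A,A^\bullet):\Tot(U_i)$. We apply Lemma~\ref{lem:contr}(2) to $\sum_B\Equiv(A,B)$, at the element consisting of $A$ and its identity equivalence $(\mathrm{id},\iota)$. It suffices to show that the computability family at this element is contractible. That family consists of
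\[
B^\bullet:\Nv A\to\Kan_i,\qquad f^\bullet:\textstyle\prod_b\bigl(A^\bullet(b)\to B^\bullet(b)\bigr),
\]
and, for each $b:\Nv A$ and $y:B^\bullet(b)$, a witness for the contractibility proof $\iota\,b$.

Apply Lemma~\ref{lem:contr}(2) again, at the element $(b,\refl)$ of the fiber of $\mathrm{id}$ over $b$. The last witness is equivalent to the contractibility of $\sum_{x:A^\bullet(b)}\Id^\bullet_{f^\bullet x,y}(\refl)$. By Lemma~\ref{lem:contr}(1), this type is the homotopy fiber of $f^\bullet$ over $y$. The whole family is therefore equivalent to
\[
\textstyle\prod_{b:\Nv A}\sum_{X:\Kan_i}\bigl(A^\bullet(b)\simeq X\bigr),
\]
which is contractible because $\Kan_i$ is univalent.
\end{proof}

\subsection{Exact equality}

\begin{con}
By Lemma~\ref{lem:limits} and (N1), $\Nv(a\doteq b)$ is the strict proposition $a\equiv b$. We may therefore define
\[
(a\doteq b)^\bullet(p):=(a^\bullet\equiv b^\bullet).
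\]
The total space of this type is strict equality in $\Tot(A)$. The eliminator returns the witness for its method. Uniqueness of proofs and function extensionality have witnesses because they hold for strict equality.

If $\M$ satisfies reflection, so does $\G$: the first components are equal in $\M$, and the witnesses are equal by definition. For repleteness, a computable isomorphism up to $\doteq$ gives compatible strict isomorphisms $\Nv A\cong\Nv B$ and $\Tot(A)\cong\Tot(B)$. Hence $B^\bullet$ is Kan whenever $A^\bullet$ is.
\end{con}

\subsection{Summary}

\begin{thm}\label{thm:glued}
For any nerve, $\G$ is a model of the theory without its choice axioms, and $\G\to\M$ is a strict morphism. \qed
\end{thm}

\section{Choice in computability structures}

Now let $\M$ be the model of Lemma~\ref{lem:henkin}, and glue along the ultrapower $\Nv^*$ of Theorem~\ref{thm:nerve}.

\begin{lem}\label{lem:extend}
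If $A$ is fibrant and $\|A\|$ has a term over $\Gamma$, then every vertex of $\Nv^*(\Gamma)$ lifts to a vertex of $\Nv^*(\Gamma.A)$.
\end{lem}

\begin{proof}
A vertex of $\Nv(\Gamma)$ is represented by a closed substitution $\gamma$. The type $A[\gamma]$ has a closed term by Lemma~\ref{lem:henkin}(1). So the claim holds for $\Nv$, and ultrapowers preserve surjections.
\end{proof}

Each choice axiom concludes with a truncation $\|B\|$ in the context $\Gamma$ of its hypotheses. By Construction~\ref{con:trunc} and Lemma~\ref{lem:simplicial}(1), it has a witness as soon as $\Tot(B)$ has a vertex over each vertex of $\Gamma^\bullet$.

\begin{lem}\label{lem:cc}
If the theory includes countable choice, then $\mathsf{cc}_i$ has a witness.
\end{lem}

\begin{proof}
Here $\Gamma$ consists of $A:\nat\to U_i$ and $h:\prod_n\|A\,n\|$. Fix a vertex of $\Gamma^\bullet$, lying over $\gamma\in\Nv^*(\Gamma)_0$. For each $k$, the witness $h^\bullet(\bar k,\bar k^\bullet)$ shows that $\Tot(A\,\bar k)$ is nonempty over this vertex. Choose a vertex $(a_k,a_k^\bullet)$ of it.

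For each $m$, consider the context
\[
\Gamma_m:=\Gamma,\ x_0:A\,\bar0,\ \dots,\ x_{m-1}:A\,\overline{m-1}.
\]
By (N1), $(\gamma,a_0,\dots,a_{m-1})$ is a vertex of $\Nv^*(\Gamma_m)$. The axiom gives a term of $\|\prod_nA\,n\|$ over $\Gamma_m$, so Lemma~\ref{lem:extend} extends this vertex by some $g:\prod_nA\,n$. By case analysis on $n$, there is a term $f_m(x_0,\dots,x_{m-1},g):\prod_nA\,n$ with $f_m\,\bar k\equiv x_k$ for $k<m$.

Thus every finite set of the equations $f\,\bar k=a_k$ is solved by a vertex $f$ over $\gamma$. By countable saturation (Fact~\ref{fact:ultra}), one vertex $f$ over $\gamma$ solves them all. The family $(t,z)\mapsto A^\bullet(t,z)(f\,t)$ over $\Tot(\nat)$ is Kan, and it contains $a_k^\bullet$ at the $k$th numeral. Lemma~\ref{lem:numerals} gives a section $f^\bullet$. Then $(f,f^\bullet)$ is the required vertex.
\end{proof}

\begin{lem}\label{lem:dc}
If the theory includes dependent choice, then $\mathsf{dc}_i$ has a witness.
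\end{lem}

\begin{proof}
Here $\Gamma$ consists of $X$, $R$, the premise $h$, and a point $x$. Fix a vertex of $\Gamma^\bullet$ over $\gamma$, and let $(x_0,x_0^\bullet)$ be its last component. Applying $h^\bullet$ repeatedly, choose vertices $(x_{k+1},x_{k+1}^\bullet)$ of $\Tot(X)$ and $(r_k,r_k^\bullet)$ of $\Tot(R(x_k,x_{k+1}))$.

Chains can be prepended. From $r:R(x,y)$ and $(f,\rho):\Chain(y)$ we obtain $(\cons(y,f),\rho'):\Chain(x)$, where $\rho'(0):\equiv r$ and $\rho'(\suc\,n):\equiv\rho(n)$.

For each $m$, the data $\gamma,x_1,r_0,\dots,x_m,r_{m-1}$ form a vertex of the nerve of the evident extension of $\Gamma$. The axiom gives a term of $\|\Chain(x_m)\|$ in that context, so Lemma~\ref{lem:extend} extends the vertex by a chain from $x_m$. Prepending $m$ times yields a vertex $(f,\rho)$ of $\Chain(x_0)$ over $\gamma$ with
\[
f\,\bar k=x_{k+1},\qquad \rho\,\bar k=r_k\qquad(k<m).
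\]
By countable saturation, one vertex $(f,\rho)$ over $\gamma$ satisfies these equations for all $k$.

By Lemma~\ref{lem:numerals}, there is a witness $f^\bullet$ whose value at the $k$th numeral is $x_{k+1}^\bullet$. The $\beta$-rules hold in $\G$, so the witness for $\cons(x_0,f)$ has value $x_k^\bullet$ there. Hence $r_k^\bullet$ has the right type to be the value of $\rho^\bullet$ at that numeral. A second use of Lemma~\ref{lem:numerals} gives $\rho^\bullet$.
\end{proof}

\section{Canonicity}

\begin{thm}[Existence properties]\label{thm:existence}
Let $\T$ be any of the theories in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The type $\void$ has no closed term.
\item Let $P$ be a fibrant type over $n:\nat$. If $\|\sum_nP(n)\|$ has a closed term, then so does $\|P(\bar n)\|$ for some numeral $\bar n$.
\item Suppose that $\T$ has no choice axiom. If $\|A\|$ has a closed term, then so does $A$.
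\end{enumerate}
\end{thm}

\begin{proof}
If $\T$ has no choice axiom, take $\M=\T$ and glue along $\Nv$. Otherwise, take $\M$ from Lemma~\ref{lem:henkin} and glue along $\Nv^*$. By Theorem~\ref{thm:glued} and Lemmas~\ref{lem:cc} and~\ref{lem:dc}, $\G$ is a model of $\T$. Initiality gives a morphism $\T\to\G$ lying over $\T\to\M$. So every closed term has a witness.

Since $\void^\bullet$ is empty, (1) follows. The witness for a closed term of $\|A\|$ shows that $\Tot(A)$ has a vertex. When $\M=\T$, condition (N4) then gives (3).

For (2), we obtain a vertex $(t,z)$ of $\Tot(\nat)$, and a vertex of the nerve of $P$ over $t$. By Lemma~\ref{lem:numerals}, $t$ lies in the same component of the nerve of $\nat$ as some numeral $\bar n$. The nerve of $P$ is a Kan fibration, so its fiber over $\bar n$ has a vertex too. By (N1) and (N4), $P(\bar n)$ has a closed term in $\M$. Therefore $\|P(\bar n)\|$ has one in $\T$, directly if $\M=\T$ and by Lemma~\ref{lem:henkin}(2) otherwise.
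\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:existence}(2) to $P(n):=\Id(t,n)$. We obtain a closed term of $\|\Id(t,\bar n)\|$. Since $\nat$ is a set~\cite[Section~2.13]{UF13}, this gives a closed term of $\Id(t,\bar n)$. An identification between distinct numerals would give a term of $\void$, so $\bar n$ is unique. In the two-level theories, Lemma~\ref{lem:rigid} gives $t\doteq\bar n$. In HTS, reflection then gives $t\equiv\bar n$.
\end{proof}

\begin{cor}
In each of these theories, there is an algorithm that takes a derivation of a closed term of $\nat$ and returns its numeral, with a proof of the equation. In particular, every closed term of $\nat\to\nat$ defines a total recursive function.
\end{cor}

\begin{proof}
Enumerate derivations until one of some $\Id(t,\bar n)$ appears.
\end{proof}

\section{Perspective and outlook}

Canonicity for a theory with univalence has usually been obtained by giving the axiom computation rules. Theorem~\ref{thm:main} shows that reflection can take their place: once paths in $\nat$ are judgmental equations, the bare axiom already determines every closed number. The same is true of dependent choice. A development that uses univalence, semisimplicial types, and Bishop's choice principles together therefore keeps its numerical meaning.

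\subsection{What the theorem does not provide}

The algorithm above is a proof search. We have given no reduction strategy and no statement about open terms, and we have not made type checking in HTS decidable. In the presence of choice we prove only the numerical existence property. The nerve then contains vertices that are not closed terms of $\T$, so our proof of the full existence property does not apply.

We have also not treated W-types, or higher inductive types other than truncation. The nerve of Theorem~\ref{thm:nerve} exists in any countable extension of our theories by such types. What remains for each of them is to construct its computability structure.

\subsection{A constructive proof?}

Our proof uses the classical simplicial model and, for choice, an ultrafilter. Bocquet's proof for the one-level theory without choice is constructive~\cite{Boc23}, and the tower of probes is built by a plain enumeration. It would be interesting to know whether a constructive model of univalence can replace simplicial sets here, and so yield an evaluator for HTS.

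\end{document}
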